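\documentclass[aps, prd, twocolumn, nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\unit}[1]{\;\mathrm{#1}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vz}{\hat{\mathbf z}}
\newcommand{\hyp}{{}_2F_1}

\title{Exact time delays across saddles and a limit on confined gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that theories in which gravity diverges at low
accelerations could be tested by timing light across the saddles of the
Solar System potential. The predicted delay is known for power-law free
functions and rays along a symmetry axis, up to a constant of undetermined
sign. For quasi-linear (type II) theories we obtain it exactly, for any free
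function, any tidal tensor and any line of sight. Away from the axis there is a
non-local term, which is infinite for power laws of index $n\ge5$. If gravity
is nowhere repulsive, a single moment of the free function bounds the delay,
and this moment is bounded in turn by Cassini ranging to Saturn. This excludes
$n\ge 5$ whatever the acceleration scale. For every decreasing free function a
picosecond signal is restricted to within $0.4$~mm of the Jupiter-Sun saddle
and $10^{-10}$~m of the Earth-Sun saddle. Some of the surviving models do give
large delays across the saddle between the Sun and the Galaxy.
\end{abstract}

\maketitle

The precision tests passed by general relativity all involve accelerations far
larger than those found in the outskirts of galaxies~\cite{will}. This leaves
room for theories with a preferred acceleration
$a_0\sim10^{-10}\unit{m\,s^{-2}}$, of which modified Newtonian dynamics (MOND)
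is the prototype~\cite{mond}. Such theories need not be studied only from afar.
The Newtonian force vanishes at saddle points within the Solar System, and
around each of them lies a small region where the low-acceleration behaviour of
gravity is exposed~\cite{bekmag,types}.

Magueijo and Mozaffari~\cite{MM} suggested probing these regions with the
Shapiro effect, by Lunar Laser Ranging (LLR) across the Earth-Sun saddle or by
Very Long Baseline Interferometry (VLBI) across the Jupiter-Sun saddle. The
signal is negligible in ordinary MOND (see also~\cite{banik}), but they pointed
out that it diverges if gravity is ``confined'', becoming stronger as the
Newtonian acceleration $g$ decreases. For quasi-linear theories~\cite{qumond}
in which the force is enhanced by $(a_0/g)^n$, with $n>3$, they found a delay
\be\label{MMlaw}
\tau\approx \frac{C\,a_0^n}{c^3A^{n-1}b^{n-3}}\; .
\ee
Here $A$ is the tidal stress of an axisymmetric saddle and $b$ is the impact
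parameter of a ray parallel to its axis. The constant $C$ was written in terms
of Fourier coefficients to be found numerically, as in~\cite{moz,galianni},
and its sign was left open. The oblique geometry of VLBI was not solved. They
concluded that indices from about $5$ to $30$ might be within reach, and that
these models would be hard to exclude in any other way. To our knowledge the
calculation has not been taken further.

In a separate line of work, Milgrom showed that the low-acceleration region
where the Sun's pull balances the Galaxy's exerts an anomalous tide on the
planets~\cite{mil09} (see also~\cite{blanchet}). He also noted that small
regions of this kind act at a distance through their dipole and quadrupole
moments~\cite{mil09,mil12}. The tide has been limited by ranging to
Cassini~\cite{hees14}, and the limit has been used to constrain the transition
between MONDian and Newtonian behaviour~\cite{hees16,desmond}.

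In this paper we solve the delay problem for all free functions and geometries
(Eq.~(\ref{main})), and then connect the two subjects. The solution implies
that the delay is bounded by the moment of the free function which fixes the
quadrupole of the saddle (Eq.~(\ref{bound2})). Since the same function operates
at all saddles, a theory with a measurable delay near a planet must have an
enormous quadrupole at the Sun-Galaxy saddle. Existing data therefore limit the
delay itself, with no parametrization of the theory (Eq.~(\ref{numbers})).

We begin with the formalism. In the theories called type II in~\cite{types},
the total potential is $\Phi_N+\phi$, with
\be\label{field}
\nabla^2\phi=\nabla\cdot\left[\chi(g)\nabla\Phi_N\right],\qquad
g=|\nabla\Phi_N|\; .
\ee
Our $\chi$ is the $\kappa\nu/4\pi$ of~\cite{MM}, except that its limit at large
$g$ has been absorbed into Newton's constant. In spherical symmetry the force
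is $(1+\chi)g$, so we say that gravity is nowhere repulsive if $\chi\ge-1$.
The models behind (\ref{MMlaw}) have $\chi=(a_0/g)^n$ at small $g$. A ray with
unit tangent $\ve$ and impact vector $\vb\perp\ve$ acquires the anomalous
one-way delay
\be\label{delay}
\tau(\vb)=-\frac{2}{c^3}\int\phi(\vb+\ell\ve)\,d\ell\; .
\ee

We use the same approximations as~\cite{MM}. The field is weak and static, and
near the saddle
\be
\nabla\Phi_N=T\vx\; ,
\ee
with $T$ symmetric, traceless and invertible. For two bodies
$T=A\,{\rm diag}(\frac12,\frac12,-1)$, but a third body such as the Moon makes
$T$ triaxial. By the delay of the saddle we mean that sourced within an
ellipsoidal zone $g<g_L$ where this linear form holds, for a ray much longer
than the zone. Thus, in computing it we set $\chi=0$ for $g>g_L$, and
$\phi=O(r^{-3})$ far away. We first take $\chi$ bounded, and reach divergent
functions as limits. It will be useful to define
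\be\label{WI}
W(g)=\int_g^\infty\!\chi(u)\,u\,du\; ,\quad
I[\chi]=\int_0^\infty\!\chi(g)\,g^4dg\; .
\ee

As a warm-up, consider the geometry of~\cite{MM}, with
$g^2=A^2(z^2+\rho^2/4)$ and rays at $\rho=b$. There is no need to find $\phi$.
The vector $\nabla\phi-\chi\nabla\Phi_N$ has no divergence, so its flux through
the cylinder $\rho=b$ vanishes. By axial symmetry this says that
$\int\partial_\rho\phi\,dz=\frac12Ab\int\chi\,dz$, or
$d\tau/db=-(Ab/c^3)\int\chi\,dz$. Changing variable from $z$ to $g$ and
integrating in $b$ gives
\be\label{axis}
\tau=\frac{8}{c^3A^2}\int_h^\infty\chi(g)\,g\sqrt{g^2-h^2}\,dg\; ,\quad
h=\frac{Ab}{2}\; .
\ee
For a power law with $n>3$ and $h\ll g_L$ we recover (\ref{MMlaw}), with
\be\label{C}
C=2^{\,n-2}\sqrt\pi\;
\frac{\Gamma\left(\frac{n-3}{2}\right)}{\Gamma\left(\frac n2\right)}\; .
\ee
The effect is therefore always a delay, with $C=4\pi$ for $n=4$. Note that
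(\ref{axis}) involves only accelerations which the ray actually meets. This
turns out to be a peculiarity of the axial direction.

We now allow any $T$ and $\ve$. Since $\nabla W(|T\vx|)=-\chi T^2\vx$, we have
$\chi\nabla\Phi_N=-T^{-1}\nabla W$, and (\ref{field}) becomes
\be
\nabla^2\phi=-(T^{-1})_{ij}\,\partial_i\partial_jW\; .
\ee
Both sides now have constant coefficients. On integrating along the ray, all
terms with a derivative along $\ve$ drop out, leaving an equation on the plane
of the sky:
\be\label{sky}
\nabla_b^2\,\tau=\frac{2}{c^3}B_{ab}\,\partial_a\partial_b\Sigma\; ,\qquad
\Sigma=\int W\,d\ell\; ,
\ee
where $B$ is the $2\times2$ block of $T^{-1}$ transverse to $\ve$. Its unique
decaying solution is $\tau=(2/c^3)B_{ab}\partial_a\partial_bU$, with $U$ the
logarithmic potential of $\Sigma$, so that $\nabla_b^2U=\Sigma$. In other
words, the delay is a combination of the convergence and shear of an auxiliary
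lens.

This lens is elliptical. Let $p^2\ge q^2$ be the eigenvalues of the transverse
block of $T^{-2}$, and use its eigenvectors as axes for $\vb$. The ellipsoid
$g^2\le s$ extends a distance $(s\,{\bf n}\cdot T^{-2}{\bf n})^{1/2}$ along a
unit vector ${\bf n}$, so its shadow on the sky is the ellipse $E_s$ with
semi-axes $p\sqrt s$ and $q\sqrt s$. Hence along a ray
\be
g^2=h^2+|T\ve|^2(\ell-\ell_0)^2,\quad
h^2=\frac{b_1^2}{p^2}+\frac{b_2^2}{q^2}\; ,
\ee
for some $\ell_0$. The cofactor formula for the block determinant gives
$pq=|T\ve|/|\det T|$. The column of $\chi$ along any ray with $h^2=s$ is
\be\label{N}
N(s)=\int\chi\,d\ell=\frac{2}{|T\ve|}\int_{\sqrt s}^\infty
\frac{\chi(g)\,g\,dg}{\sqrt{g^2-s}}\; .
\ee
As $dW/d(g^2)=-\chi/2$, we have $\Sigma=\frac12\int_{h^2}^\infty N\,ds$. The
lens is thus a stack of uniform ellipses $E_s$, with weights $\frac12N\,ds$.

We can now use the complex methods of lensing theory~\cite{BK,schramm}. Put
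\begin{gather}
\zeta=b_1+ib_2\; ,\qquad \beta=B_{11}-B_{22}+2iB_{12}\; ,\nonumber\\
m=p^2-q^2\; ,\qquad R=\sqrt{\zeta^2-ms}\; ,
\end{gather}
with $R\sim\zeta$ at infinity and the cut between the foci of $E_s$. The
potential $U_s$ of an ellipse of unit density satisfies
\be\label{ellipse}
(\partial_1-i\partial_2)U_s=
\begin{cases}
(qb_1-ipb_2)/(p+q)&\text{inside,}\\
pqs/(\zeta+R)&\text{outside.}
\end{cases}
\ee
To verify this, note that the first line has unit divergence and the second is
holomorphic and decays. On the boundary $\zeta=\sqrt s\,(p\cos t+iq\sin t)$ and
$R=\sqrt s\,(q\cos t+ip\sin t)$, so the two lines agree. Outside,
$B_{ab}\partial_a\partial_bU_s$ is the real part of $\beta$ times the $\zeta$
derivative of (\ref{ellipse}). Adding up the ellipses, we find that {\it for
any free function, saddle and line of sight}
\be\label{main}
\tau(\vb)=\frac{1}{c^3}\int_0^\infty N(s)\,K(s,\vb)\,ds\; ,
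\ee
where
\be\label{K}
K=\begin{cases}
K_0\equiv\dfrac{qB_{11}+pB_{22}}{p+q}\; ,& s>h^2,\\[3mm]
-pqs\;{\rm Re}\,\dfrac{\beta}{R(R+\zeta)}\; ,& s<h^2.
\end{cases}
\ee
For a two-body saddle seen at an angle $\psi$ to its axis, with $b_2$ along the
projected axis, the constants are
\begin{gather}
p=\frac2A\; ,\quad q=\frac{\sqrt{4-3\sin^2\psi}}{A}\; ,\quad
|T\ve|=\frac{A^2q}{2}\; ,\nonumber\\
\beta=Am=\frac{3\sin^2\psi}{A}\; ,\qquad K_0=2q-p\; .\label{two}
\end{gather}
At $\psi=0$ we get back (\ref{axis}).

The second line of (\ref{K}) is the new feature. Through it a ray feels
accelerations lower than any on its path. It is absent only if $\beta=0$, that
is, if $\ve$ is normal to a circular section of the quadric $T^{-1}$. There are
two such axes, as in a biaxial crystal, and for two bodies they merge into the
symmetry axis.

For $\chi=(a_0/g)^n$ with $3<n<5$ and $h\ll g_L$, Eq.~(\ref{N}) is a beta
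integral proportional to $s^{(1-n)/2}$. Writing the second line of (\ref{K}) as
$(pq/m)\,{\rm Re}\,[\beta(1-\zeta/R)]$ and expanding in $ms/\zeta^2$, we obtain
\begin{gather}
\tau=\frac{\sqrt\pi\,\Gamma\left(\frac{n-3}{2}\right)a_0^n}
{\Gamma\left(\frac n2\right)c^3|T\ve|\,h^{n-3}}
\left\{K_0+\frac{pq}{m}{\rm Re}\,[\beta(F-1)]\right\},\nonumber\\
F=\hyp\left(\tfrac12,\tfrac{3-n}{2};\tfrac{5-n}{2};mh^2/\zeta^2\right).
\label{power}
\end{gather}
The argument of $F$ never lies on the cut $[1,\infty)$, so this holds for all
$\vb\ne0$ by analyticity. (Similar functions describe elliptical power-law
lenses~\cite{tessore}.) For $n=4$ we have simply $F=(1-mh^2/\zeta^2)^{1/2}$.

Expression (\ref{power}) has a pole at $n=5$. To see why, note that (\ref{N})
implies
\be\label{moment}
\int_0^\infty sN(s)\,ds=\frac{8I}{3|T\ve|}\; ,
\ee
and likewise $\int s^2|N|ds\le{\rm const}\int|\chi|g^6dg$. At fixed $\vb\ne0$
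the kernel is bounded and equals
$-\frac12pqs\,{\rm Re}(\beta/\zeta^2)+O(s^2/b^4)$. Therefore
\be\label{tail}
\tau=-\frac{4I}{3c^3|\det T|}\,{\rm Re}\,\frac{\beta}{\zeta^2}
+O\left(b^{-4}\!\int|\chi|\,g^6dg\right),
\ee
with an implied constant independent of $\chi$. For two bodies the first term
is $16I\sin^2\psi\cos2\varphi/(c^3A^4b^2)$, where $\varphi$ is measured from
the projected axis. This is the delay due to a point quadrupole.

Now take $n\ge5$, and regularize $\chi$ in any way below $g=\delta$, keeping
gravity nowhere repulsive. As $\delta\to0$ we have $I\to\infty$. The last
integral in (\ref{tail}) is $o(I)$, because for each fixed $\eta$ the range
$g<\eta$ contributes at most $\eta^2I+O(1)$ and the rest stays bounded. So,
unless ${\rm Re}(\beta/\zeta^2)=0$, {\it the delay for $n\ge5$ diverges at
every impact parameter}. It does so with opposite signs in adjacent quadrants,
so no constant can be subtracted to cure it. A scaling ansatz
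$\phi\propto r^{2-n}$ misses this, because it sets the quadrupole to zero.
Achieving that would take a core in which $\chi$ is negative without bound.

The moment $I$ in fact controls the delay at all distances. Define
\be
\Lambda=\max\left(|K_0|,\ \frac{p\,|\beta|}{p+q}\right).
\ee
We claim that
\be\label{Kbound}
|K(s,\vb)|\le\Lambda\min\left(1,\ p^2s/b^2\right).
\ee
Inside $E_s$ this holds because $b^2\le p^2s$. A point outside lies on a
confocal ellipse, $\zeta=p'\cos t+iq'\sin t$, with $p'^2-q'^2=ms$. There
$|R|\ge q'$ and $|R+\zeta|=p'+q'$. The larger ellipse is rounder,
$q'/p'\ge q/p$, and so
\be
|K|\le\frac{|\beta|\,pqs}{q'(p'+q')}\le
\frac{p\,|\beta|}{p+q}\;\frac{p^2s}{p'^2}\; .
\ee
Since $p'^2\ge\max(b^2,p^2s)$, the claim follows.

If $\chi\ge0$ then $N\ge0$, and Eqs.~(\ref{main}), (\ref{moment}) and
(\ref{Kbound}) give
\be\label{bound}
|\tau|\le\frac{8\Lambda p^2I}{3c^3|T\ve|\,b^2}
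\le\frac{16\,I}{3c^3\lambda^4b^2}\; ,
\ee
where $\lambda$ is the smallest modulus of an eigenvalue of $T$. The last step
uses $p\le1/\lambda$, $\Lambda\le2/\lambda$ and $|T\ve|\ge\lambda$. For two
bodies (\ref{two}) gives $\Lambda\le2/A$, so that {\it for every $\chi\ge0$ and
every line of sight}
\be\label{bound2}
|\tau(\vb)|\le\frac{128}{3}\,\frac{I}{c^3A^4b^2}\; .
\ee
By (\ref{tail}), the coefficient could not be lowered below $16$. Dominated
convergence extends (\ref{main}) and these bounds to all divergent $\chi\ge0$
with finite $I$.

One might hope to gain from a wide beam which covers the saddle itself.
However, (\ref{sky}) shows that the Fourier transform of $\tau$ is nowhere
larger than $(2/c^3)\|B\|\int W d^3x$, and $\int Wd^3x=4\pi I/(3|\det T|)$.
For two bodies $\|B\|=2/A$. The mean delay over a Gaussian beam of width
$\sigma$ along each axis, wherever it is centred, therefore obeys
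\be\label{beam}
|\bar\tau|\le\frac{32}{3}\,\frac{I}{c^3A^4\sigma^2}\; ,
\ee
which is (\ref{bound2}) with $b=2\sigma$.

It remains to bound $I$, and for this we turn to the Sun in the Newtonian field
$g_e$ of the Galaxy:
\be\label{sun}
\Phi_N=-\frac{GM_\odot}{r}-g_er\cos\theta\; .
\ee
The saddle lies at $r_s=(GM_\odot/g_e)^{1/2}$. We do not linearize here, and we
restore the full $\chi$, assuming that it is $o(g^{-1/2})$ at large $g$. Near
the Sun $\phi$ contains a tide $-\frac13Q_2r^2P_2(\cos\theta)$. The Green
function of (\ref{field}) gives
$Q_2=-\frac{3}{4\pi}\int\chi\nabla\Phi_N\cdot\nabla(P_2/r^3)\,d^3x$, with the
angular integral done first. In terms of $\vw=(r_s/r)^2\,\hat{\bf r}$ this is
\begin{gather}
Q_2=\frac{9g_e}{8\pi r_s}\int\chi(g_e|\vw-\vz|)\,f(\vw)\,d^3w\; ,\nonumber\\
f=w^{-3/2}P_2(\cos\theta)-w^{-5/2}P_3(\cos\theta)\; ,\label{Q}
\end{gather}
which is Eq.~(24) of~\cite{mil09} in different variables. The fall-off of
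$\chi$ lets us integrate over spheres centred on $\vz$ instead of the origin:
\be\label{Qk}
Q_2=\frac{9g_e}{4r_s}\int_0^\infty\chi(g_ey)\,k(y)\,dy\; ,
\ee
where $k$ is $2y^2$ times the mean of $f$ on $|\vw-\vz|=y$.

To find $k$ we use Hobson's identity~\cite{hobson}. For $Y_l=w^lP_l$ and radial
$H$, it states that $Y_l(\nabla)H=Y_l(\vw)D^lH$, with $D=w^{-1}d/dw$. Thus
$f=-[\frac43Y_2(\nabla)+\frac{8}{21}Y_3(\nabla)]\,w^{1/2}$. The mean of
$w^{1/2}$ on a sphere of radius $y$ centred at $\vw$ is
\be
H=\frac{(w+y)^{5/2}-|w-y|^{5/2}}{5wy}
=\sum_{j\ge0}c_j\frac{w_<^{2j}}{w_>^{2j-1/2}}\; ,
\ee
where $w_<$ and $w_>$ are the smaller and larger of $w$ and $y$, and
$c_j=\frac25\binom{5/2}{2j+1}>0$. Averaging commutes with differentiation, so
$k=-2y^2(\frac43D^2+\frac{8}{21}D^3)H$ at $w=1$. For $y<1$ this gives
\begin{align}
k&=\tfrac{8}{21}\textstyle\sum_j c_j\,j(4j-1)(4j+3)\,y^{2j+2}\nonumber\\
&=y^4\,\hyp\left(\tfrac14,\tfrac{11}{4};\tfrac52;y^2\right)\ \ge\ y^4\; ,
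\label{kin}
\end{align}
and for $y>1$
\begin{align}
k&=-\tfrac{32}{21}\textstyle\sum_j c_j\,j(j-1)(4j-1)\,y^{5/2-2j}\nonumber\\
&=-\tfrac{1}{10}\,y^{-3/2}\,
\hyp\left(\tfrac54,\tfrac{11}{4};\tfrac72;y^{-2}\right)\ <\ 0\; .
\label{kout}
\end{align}
Integrating term by term and using Gauss's sum,
\be\label{ksum}
\int_0^1\!k\,dy=-\!\int_1^\infty\!\!k\,dy
=\tfrac15\,\hyp\left(\tfrac14,\tfrac{11}{4};\tfrac72;1\right)
=\frac{4\sqrt2}{15}\; .
\ee
The cancellation is a useful check, since a constant $\chi$ only rescales
Newton's constant.

Suppose then that $\chi\ge\chi_-$ for $g<g_e$ and $\chi\le\chi_+$ for $g>g_e$,
for some constants $\chi_\pm$. Split $\chi=\chi_c+\chi_r$, where the ``core''
$\chi_c$ equals $\chi-\chi_-$ below $g_e$ and vanishes above. The core is
non-negative and contains any infrared divergence. By (\ref{ksum}), the
integral in (\ref{Qk}) is
$$
\int_0^1\chi_c\,k\,dy+\int_1^\infty(\chi-\chi_+)\,k\,dy
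-\frac{4\sqrt2}{15}(\chi_+-\chi_-)\; .
$$
The first term is at least $I[\chi_c]/g_e^5$ by (\ref{kin}), and the second is
non-negative by (\ref{kout}). Hence
\be\label{Ibound}
I[\chi_c]\le\frac49\,Q_2\sqrt{GM_\odot}\;g_e^{7/2}
+\frac{4\sqrt2}{15}(\chi_+-\chi_-)\,g_e^5\; .
\ee
If $\chi$ is non-increasing we may take $\chi_\pm=\chi(g_e)$, and the last term
vanishes.

The remainder produces no peak at the saddle. Let $|\chi_r|\le\chi_*$, and let
$L$ be the longest chord of the linear zone, so that its column (\ref{N}) is at
most $\chi_*L$. In $\tau(\vb)-\tau(0)$ only $s<h^2$ contributes, with
$|K-K_0|\le2\Lambda$. For two bodies $h\le Ab$, so
\be\label{rest}
|\tau_r(\vb)-\tau_r(0)|\le4\chi_*ALb^2/c^3\; .
\ee
For $\chi_*\sim1$ this is of the order of the Newtonian delay found to be
negligible in~\cite{MM}.

We can now put in numbers. Cassini ranging gives
$Q_2=(3\pm3)\times10^{-27}\unit{s^{-2}}$~\cite{hees14}, and we use the
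$2\sigma$ upper limit. (The tide from the rest of the Galaxy, omitted in
(\ref{sun}), is known from stellar kinematics to be below
$10^{-29}\unit{s^{-2}}$.) For $g_e$ we adopt the measured acceleration of the
Solar System, $2.3\times10^{-10}\unit{m\,s^{-2}}$~\cite{gaia}. If part of this
is due to $\phi$, then $g_e$ is smaller and the limits are stronger. For any
non-increasing $\chi$ we get
\be\label{Inum}
I[\chi_c]\le0.0133\,g_e^5\approx8.6\times10^{-51}\unit{m^5\,s^{-10}}\; .
\ee
With $A=4.6\times10^{-11}\unit{s^{-2}}$ for the Earth and
$1.8\times10^{-14}\unit{s^{-2}}$ for Jupiter~\cite{MM}, Eq.~(\ref{bound2})
becomes
\be\label{numbers}
|\tau_c|\le\left(\frac{1\unit{m}}{b}\right)^{2}\times
\begin{cases}
3.1\times10^{-33}\unit{s}&\text{(Earth),}\\
1.3\times10^{-19}\unit{s}&\text{(Jupiter).}
\end{cases}
\ee
If $\chi_*\le1$, the remainder (\ref{rest}) stays under $10^{-14}\unit{s}$ out
to $b=10^3$~km for the Earth and $b=10^4$~km for Jupiter, even with $L$ as
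large as the distance from the saddle to the planet.

The benchmark in~\cite{MM} was a picosecond, at about a metre from the Earth
saddle or between a metre and a kilometre from the Jupiter saddle. The limits
(\ref{numbers}) are lower by some twenty orders of magnitude in the first case,
and by about seven to thirteen in the second. A picosecond would need
$b<10^{-10}$~m and $b<0.4$~mm respectively, and by (\ref{beam}) the beam would
have to be just as narrow. Monotonicity matters little. If we know only that
gravity is nowhere repulsive and is at most doubled above $g_e$, we take
$\chi_\pm=\pm1$, and (\ref{Inum}) and (\ref{numbers}) weaken by less than a
factor of 60.

For the power laws, $I[\chi_c]$ is infinite when $n\ge5$, so these are excluded
for every $a_0>0$. The same is true of any $\chi$ bounded below with a
non-integrable pole at some $g<g_e$. For a pure power law with $n<5$,
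Eq.~(\ref{Inum}) reads
\be
\left(\frac{a_0}{g_e}\right)^n\le0.067\;\frac{5-n}{n}\; ,
\ee
which for $n=4$ is $a_0\le8.3\times10^{-11}\unit{m\,s^{-2}}$.

There is nevertheless one saddle where the surviving models give a large
effect. At fixed $h$ the delay (\ref{axis}) scales as $A^{-2}$. The Sun-Galaxy
saddle has $A=2g_e/r_s\approx6\times10^{-25}\unit{s^{-2}}$, a gain of about
$10^{21}$ over Jupiter's. Moreover, we always see it almost along its axis.
For rays reaching the Sun, the flux argument can be applied to the cone
$\theta={\rm const}$ in the full field (\ref{sun}). For any part of $\chi$
supported below some $g_1<g_e$, it gives
$\partial_\theta\int\phi\,dr=g_e\sin\theta\int\chi\,r\,dr$. Using
$r\,dr=-r_s^2dw/2w^2$ and $\partial_\theta W=-\chi g_e^2w\sin\theta$, we find
up to a constant
\be\label{gal}
\tau=\frac{GM_\odot}{c^3g_e^2}\int_0^\infty\!
W\!\left(g_e\sqrt{1+w^2-2w\cos\theta}\right)\frac{dw}{w^3}\; .
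\ee
This reduces to (\ref{axis}), with $h=g_e\theta$, when the integral is
dominated by $g\ll g_e$.

As an example, take $n=4$ and $a_0=5\times10^{-11}\unit{m\,s^{-2}}$. Comparing
series term by term gives $\int_0^1y^{-4}k\,dy\le5\int_0^1k\,dy$, so
$0<Q_2<3\times10^{-27}\unit{s^{-2}}$, in agreement with Cassini. A metre from
the Jupiter saddle the axial delay is $5\times10^{-25}\unit{s}$. One arcminute
from the Sun-Galaxy saddle it is about $60\,\mu$s, and the deflection
$c|d\tau/db|$ is about 17 milliarcseconds. The pattern would move across
background stars with the $41''$ parallax of the saddle. Its direction is known
only to a few degrees~\cite{gaia}, so a search would require an astrometric
survey towards the Galactic centre. We have not examined whether such models
are viable on extragalactic scales.

Equation (\ref{gal}) makes no assumption on the sign of $\chi$, so it also
bears on models whose quadrupole is cancelled by a tuned repulsive core. By the
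$A^{-2}$ scaling, a picosecond axial delay one kilometre from the Jupiter
saddle corresponds formally to $10^9$~s at $2^\circ$ from the Sun-Galaxy
saddle. This far exceeds $r_s/c$. Such a model would evade (\ref{Ibound}), but
only by making gravity strong over a patch of sky several degrees across.

Less can be said about types I and III~\cite{types}, where the vacuum equation
is $\nabla\cdot[\mu(|\nabla\phi|)\nabla\phi]=0$. If $z\mu(z)$ increases
strictly from zero, the energy is strictly convex and finite-energy solutions
obey a comparison principle. Comparing a solution with its own translates, in
the classical way~\cite{giusti}, shows that $|\nabla\phi|$ inside an empty ball
cannot exceed its maximum on the surface. No divergent delay is then possible.
The confining functions of~\cite{MM} have $z\mu$ decreasing, so the equation is
not elliptic, and our results do not cover them.

We should also stress that our limits, like the prediction (\ref{MMlaw}), are
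statements about the weak-field equation (\ref{field}). A relativistic
completion could alter it where $|\phi|\sim c^2$. As a rough estimate, a core
saturating (\ref{Inum}) has $|\phi|\sim I/(A^4r^3)$, which reaches $c^2$ only
within about $0.1$~AU of the Sun-Galaxy saddle, where
$g\lesssim10^{-14}\unit{m\,s^{-2}}$. Structure in $\chi$ below that scale is
constrained only to the extent that (\ref{field}) still applies. Such
accelerations occupy about a metre at the Jupiter saddle, and less than a
millimetre at the Earth's.

In summary, we have found the time delay across a saddle in type II theories
for arbitrary free function and geometry. Along the axis it is local, and the
constant left open in~\cite{MM} is given by (\ref{C}). In a generic direction
it also carries the quadrupole of the saddle, which is infinite for $n\ge5$.
When gravity is nowhere repulsive this quadrupole bounds the delay, and its
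counterpart between the Sun and the Galaxy is already limited by the orbit of
Saturn. The planetary saddles are thereby placed far beyond the reach of LLR
and VLBI. If confined gravity of this type is to be sought with light, the
place to look is the Sun-Galaxy saddle.

\begin{thebibliography}{99}

\bibitem{will} C.~M.~Will, Living Rev. Relativ. {\bf 17}, 4 (2014).

\bibitem{mond} M.~Milgrom, Astrophys. J. {\bf 270}, 365 (1983).

\bibitem{bekmag} J.~Bekenstein and J.~Magueijo, Phys. Rev. D {\bf 73}, 103513
(2006).

\bibitem{types} J.~Magueijo and A.~Mozaffari, Phys. Rev. D {\bf 85}, 043527
(2012).

\bibitem{MM} J.~Magueijo and A.~Mozaffari, ``Time delays across saddles as a
test of modified gravity'', arXiv:1212.3687.

\bibitem{banik} I.~Banik and H.~Zhao, Symmetry {\bf 14}, 1331 (2022),
arXiv:2110.06936.

\bibitem{qumond} M.~Milgrom, Mon. Not. R. Astron. Soc. {\bf 403}, 886 (2010),
arXiv:0911.5464.

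\bibitem{moz} A.~Mozaffari, arXiv:1112.5443.

\bibitem{galianni} P.~Galianni, M.~Feix, H.~Zhao and K.~Horne, Phys. Rev. D
{\bf 86}, 044002 (2012), arXiv:1111.6681.

\bibitem{mil09} M.~Milgrom, Mon. Not. R. Astron. Soc. {\bf 399}, 474 (2009),
arXiv:0906.4817.

\bibitem{blanchet} L.~Blanchet and J.~Novak, Mon. Not. R. Astron. Soc.
{\bf 412}, 2530 (2011), arXiv:1010.1349.

\bibitem{mil12} M.~Milgrom, arXiv:1205.1317, Sec.~5.

\bibitem{hees14} A.~Hees, W.~M.~Folkner, R.~A.~Jacobson and R.~S.~Park,
Phys. Rev. D {\bf 89}, 102002 (2014), arXiv:1402.6950.

\bibitem{hees16} A.~Hees, B.~Famaey, G.~W.~Angus and G.~Gentile, Mon. Not. R.
Astron. Soc. {\bf 455}, 449 (2016), arXiv:1510.01369.

\bibitem{desmond} H.~Desmond, A.~Hees and B.~Famaey, Mon. Not. R. Astron. Soc.
{\bf 530}, 1781 (2024), arXiv:2401.04796.

\bibitem{BK} R.~R.~Bourassa and R.~Kantowski, Astrophys. J. {\bf 195}, 13
(1975).

\bibitem{schramm} T.~Schramm, Astron. Astrophys. {\bf 231}, 19 (1990).

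\bibitem{tessore} N.~Tessore and R.~B.~Metcalf, Astron. Astrophys. {\bf 580},
A79 (2015).

\bibitem{hobson} E.~W.~Hobson, {\it The Theory of Spherical and Ellipsoidal
Harmonics} (Cambridge University Press, 1931).

\bibitem{gaia} Gaia Collaboration (S.~A.~Klioner {\it et al.}), Astron.
Astrophys. {\bf 649}, A9 (2021).

\bibitem{giusti} E.~Giusti, {\it Direct Methods in the Calculus of Variations}
(World Scientific, 2003), Chap.~1.

\end{thebibliography}

\end{document}
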